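\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\Lambda}
\newcommand{\dd}{\delta}
\newcommand{\bb}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\us}{\underline s}
\DeclareMathOperator{\diag}{diag}

\title{\bf Invariant Measures of Regime-Switching Diffusions and Their
Euler--Maruyama Schemes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

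\begin{abstract}
Bao, Shao and Yuan showed that the Euler--Maruyama scheme of a
regime-switching diffusion which is dissipative on average has a unique
invariant measure, and that this measure approximates the invariant
measure of the diffusion with order one half in a Wasserstein distance.
We give a short proof. (i) Existence and uniqueness follow by fixing the
path of the switching chain and starting the system in the remote past.
One argument serves for the diffusion and the scheme, for additive and
multiplicative noise, and for finitely or countably many regimes, and it
gives a sharp bound on the stepsize. (ii) The order of approximation
follows from two scalar recursions. Two examples mark the limits of the
results.
\end{abstract}

\section{Introduction}
A regime-switching diffusion process (RSDP) is a pair $(X_t,\LL_t)$ in
which $X$ solves
\begin{equation}\label{sde}
\rd X_t=b(X_t,\LL_t)\,\rd t+\si(X_t,\LL_t)\,\rd W_t
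\end{equation}
in $\R^n$, and $\LL$ is a Markov chain on $\St=\{1,\dots,N\}$,
$N\le\infty$, with generator $Q=(q_{ij})$, independent of the
$m$-dimensional Brownian motion $W$. Its Euler--Maruyama (EM) scheme
with stepsize $\dd\in(0,1)$ is
\begin{equation}\label{em}
Y_{(k+1)\dd}=Y_{k\dd}+b(Y_{k\dd},\LL_{k\dd})\dd
+\si(Y_{k\dd},\LL_{k\dd})(W_{(k+1)\dd}-W_{k\dd}).
\end{equation}
See \cite{MY} for the general theory. Suppose that some regimes push
solutions apart, but that contraction prevails on average under the
stationary distribution of $\LL$. Two questions arise.
\begin{enumerate}
\item[(i)] For which $\dd$ does \eqref{em} have exactly one invariant
measure $\pi^\dd$?
\item[(ii)] How far is $\pi^\dd$ from the invariant measure $\pi$ of
\eqref{sde}?
\end{enumerate}

The main theorem of Bao, Shao and Yuan \cite[Theorems 3.1 and 3.2]{BSY}
answers both for Lipschitz drift, additive noise and $N<\infty$. Below an
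explicit stepsize, $\pi^\dd$ exists, is unique, and satisfies
$W_p(\pi,\pi^\dd)\le c\dd^{p/2}$ for $p$ in a range determined by a
spectral condition. Multiplicative noise, reversible chains and
countable state spaces are treated there under three further sets of
hypotheses. The proofs combine a Perron--Frobenius estimate from
\cite{BGM}, It\^o's formula for powers of the interpolated scheme, a
tightness argument, and a coupling of two copies of $\LL$.

Later papers treat implicit and modified explicit schemes for
superlinear coefficients \cite{LMYY,YL} and path-dependent equations
\cite{BSY2,LS}, which we do not consider. The closest in method is
\cite{BSY2}. It fixes the path of $\LL$ to compare two solutions, as we
do. It then averages over $\LL$, and so needs exponential moments of
functionals of the chain, followed by uniform moment bounds and a
coupling of chains.

Our observation is that for question (i) there is no need to take such
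moments. Given the path of $\LL$, expanding one square shows how much an
EM step can stretch distances. The ergodic theorem makes the product of
the stretching factors almost surely exponentially small, so solutions
started further and further in the past form a Cauchy family. No
spectral estimate, tightness argument, coupling of chains or
interpolation of the scheme is needed, and the four cases of \cite{BSY}
become one. The construction also places $\pi$ and $\pi^\dd$ on one
probability space, which prepares the answer to question (ii).

The tools are classical. Starting in the remote past is the backward
iteration of \cite{Le,Br,El,DF}, used for dissipative equations in
\cite{DZ} and for chains in random environments in \cite{St,DNT}. Guyon,
Iovleff and Yao \cite{GIY} treated the switching Ornstein--Uhlenbeck
process under the averaging condition through random difference
equations. That contraction and a finite-time error bound give an error
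bound uniform in time is also a known principle; see \cite{SS}. What we
add is the way these tools are combined for \eqref{em}, and the
resulting stepsize bounds.

Section \ref{s2} proves the backward iteration lemma and applies it to
\eqref{sde}. Section \ref{s3} answers (i) in Theorem \ref{main} and (ii)
in Theorem \ref{rate}, and checks that the ranges of $\dd$ and $p$ in
\cite{BSY} are covered. Sections \ref{s4} and \ref{s5} deduce the
reversible and countable cases. Theorem numbers in \cite{BSY} refer to
its arXiv version. Its Theorems 3.3 and 3.5, on multiplicative noise,
are stated in terms of a number $\eta_2$ that is asserted there to be
positive. We read $\eta_2>0$ as a hypothesis of those two theorems,
since Example \ref{counter} shows that Theorem 3.5 is otherwise false.

The letter $c$ denotes positive constants that may vary from line to
line and do not depend on $\dd$, on time or on the initial point.

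\section{Invariant Measure}\label{s2}
We assume throughout that $Q$ is irreducible and conservative, that
$q_0:=\sup_i(-q_{ii})<\infty$, and that $\LL$ has a stationary
distribution $\mu$. The last two conditions are automatic for
$N<\infty$. Write $\|\cdot\|$ for the Hilbert--Schmidt norm. The maps
$b(\cdot,i)$ and $\si(\cdot,i)$ are locally Lipschitz and satisfy the
following hypothesis.
\begin{enumerate}
\item[({\bf H})] There are $c_0>0$ and real numbers $\bb_i$, with
$\bb_0:=\sup_{i\in\St}|\bb_i|<\infty$, such that for all $x,y\in\R^n$
and $i\in\St$,
\begin{align}
2\langle x,b(x,i)\rangle+\|\si(x,i)\|^2&\le c_0+\bb_i|x|^2,\label{H1}\\
2\langle x-y,b(x,i)-b(y,i)\rangle+\|\si(x,i)-\si(y,i)\|^2
&\le\bb_i|x-y|^2.\label{H2}
\end{align}
\end{enumerate}
Then \eqref{sde} has a unique global solution, obtained by solving
between successive jumps of $\LL$, and $(X_t,\LL_t)$ is a Markov process
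\cite[Chapter 3]{MY}. The \emph{averaging condition} is
\begin{equation}\label{avg}
\bar\bb:=\sum_{i\in\St}\mu_i\bb_i<0.
\end{equation}
Invariant measures are always probability measures on $\R^n\times\St$.

Let $\LL$ be stationary, and let $\LL$ and $W$ be indexed by all of
$\R$. Let $\F_s$ be generated by $\LL$ and the increments of $W$ up to
time $s$. Every entry of $\e^{\dd Q}$ is positive. Hence $\mu_i>0$, the
skeleton $(\LL_{k\dd})$ has no stationary distribution other than $\mu$,
and Birkhoff's ergodic theorem gives
\begin{equation}\label{erg}
\lim_{t\to\infty}\frac1t\int_{-t}^0\bb_{\LL_s}\,\rd s
=\lim_{k\to\infty}\frac1k\sum_{j=1}^k\bb_{\LL_{-j\dd}}=\bar\bb
\qquad\text{a.s.}
\end{equation}
For an $\F_s$-measurable $U$, let $X_{s,t}(U)$ and $Y_{s,t}(U)$ be the
values at time $t$ of \eqref{sde} and \eqref{em} started from $U$ at
time $s$. Put
\[
\|U\|_\LL:=\big(\E[\,|U|^2\mid\LL\,]\big)^{1/2},
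\]
where we condition on the \emph{whole path} of $\LL$. By independence,
$W$ remains a Brownian motion under this conditioning.

In the next lemma, $(\Phi,\T,h)$ stands for either $(X,\R,1)$ or
$(Y,\dd\mathbb Z,\dd)$. All times belong to $\T$, and $P_t$ is the
corresponding Markov semigroup on $\R^n\times\St$.

\begin{lem}\label{back}
Let $A_t$, $t\ge0$, be functionals of $\LL$ such that $A_t/t$ converges
a.s.\ to a negative constant. Suppose that
\begin{enumerate}
\item[\rm(a)] $\|\Phi_{-t,0}(U)-\Phi_{-t,0}(V)\|_\LL
\le\e^{A_t/2}\|U-V\|_\LL$ for $t\ge0$ and $U,V\in L^2(\F_{-t})$;
\item[\rm(b)] $\|\Phi_{s,s+u}(0)\|_\LL\le c$ for all $s$ and
$0\le u\le h$.
\end{enumerate}
Then $\Phi_{-t,0}(0)$ converges in probability to some $Z$ as
$t\to\infty$, and the law of $(Z,\LL_0)$ is the unique invariant measure
of $(P_t)$.
\end{lem}

\begin{proof}
Put $Z_t:=\Phi_{-t,0}(0)$. For $0\le u\le h$ we have
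$Z_{t+u}=\Phi_{-t,0}(\Phi_{-t-u,-t}(0))$, so
$\|Z_{t+u}-Z_t\|_\LL\le c\,\e^{A_t/2}$ by (a) and (b). Therefore, for
every $t'\ge t$,
\[
\E\big[1\wedge|Z_{t'}-Z_t|\big]
\le\E\big[1\wedge\|Z_{t'}-Z_t\|_\LL\big]
\le\E\Big[1\wedge c\sum_{k\ge0}\e^{A_{t+kh}/2}\Big].
\]
The sum tends to $0$ a.s.\ as $t\to\infty$. So $Z_t$ is Cauchy in
probability and has a limit $Z$. Let $\nu_0$ and $\nu_\infty$ be the
laws of $(0,\LL_0)$ and $(Z,\LL_0)$. Since $(Z_t,\LL_0)$ has law
$\nu_0P_t$, we get $\nu_0P_t\to\nu_\infty$ weakly.

Let $f:\R^n\times\St\to[0,1]$ be $1$-Lipschitz in $x$; such functions
determine a measure. Conditioning on $\{\LL_{-t}=i\}$ and using (a),
\begin{equation}\label{lip}
|P_tf(x,i)-P_tf(y,i)|\le\mu_i^{-1}\,\E\big[1\wedge\e^{A_t/2}|x-y|\big].
\end{equation}
The right side tends to $0$ as $y\to x$. Thus $P_tf$ is continuous, and
$\nu_\infty(P_tf)=\lim_{s\to\infty}\nu_0(P_{s+t}f)=\nu_\infty(f)$. So
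$\nu_\infty$ is invariant.

The right side of \eqref{lip} also tends to $0$ as $t\to\infty$. Any
invariant measure $\nu$ has second marginal $\mu$, so by bounded
convergence
\[
\nu(f)-\nu_0(P_tf)=\int\big(P_tf(x,i)-P_tf(0,i)\big)\,\nu(\rd x,\rd i)
\longrightarrow0 .
\]
Hence $\nu=\nu_\infty$.
\end{proof}

For $N<\infty$, the first application is \cite[Theorem 2.2]{BSY}.

\begin{thm}\label{exact}
Under {\rm({\bf H})} and \eqref{avg}, the process $(X_t,\LL_t)$ has a
unique invariant measure $\pi$.
\end{thm}

\begin{proof}
Condition on $\LL$. By It\^o's formula, \eqref{H2} and \eqref{H1}, the
processes
\[
\e^{-\int_s^t\bb_{\LL_u}\rd u}\,|X_{s,t}(U)-X_{s,t}(V)|^2
\quad\text{and}\quad
\e^{-\bb_0(t-s)}|X_{s,t}(0)|^2-c_0(t-s)
\]
are local supermartingales in $t\ge s$, bounded below on bounded
intervals. By Fatou's lemma, the first gives (a) with
$A_t=\int_{-t}^0\bb_{\LL_u}\rd u$, and the second gives (b) with
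$c^2=c_0\e^{\bb_0}$. Now apply \eqref{erg} and Lemma \ref{back}.
\end{proof}

\section{Numerical Invariant Measure}\label{s3}
In this section we also assume that, for all $x,y\in\R^n$ and $i\in\St$,
\begin{equation}\label{L}
|b(x,i)-b(y,i)|+\|\si(x,i)-\si(y,i)\|\le L|x-y|,
\end{equation}
and that $L_0:=\sup_i\{|b(0,i)|+\|\si(0,i)\|\}$ is finite, as it always
is for $N<\infty$.

\subsection{Existence and Uniqueness}

\begin{thm}\label{main}
Assume {\rm({\bf H})}, \eqref{avg} and \eqref{L}. If
\begin{equation}\label{step}
\dd L^2<-\bar\bb,
\end{equation}
then $(Y_{k\dd},\LL_{k\dd})$ has a unique invariant measure $\pi^\dd$.
\end{thm}

\begin{proof}
Let $s\in\dd\mathbb Z$ and $U,V\in L^2(\F_s)$. Put
$\Delta b:=b(U,\LL_s)-b(V,\LL_s)$ and define $\Delta\si$ likewise. The
increment $W_{s+\dd}-W_s$ is centred and independent of $(U,V,\LL)$. So
\eqref{H2} and \eqref{L} give
\begin{equation}\label{one}
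\begin{split}
&\|Y_{s,s+\dd}(U)-Y_{s,s+\dd}(V)\|_\LL^2\\
&\quad=\E\big[\,|U-V|^2+\dd\big(2\langle U-V,\Delta b\rangle
+\|\Delta\si\|^2\big)+\dd^2|\Delta b|^2\bigm|\LL\big]\\
&\quad\le\exp(\dd\bb_{\LL_s}+\dd^2L^2)\,\|U-V\|_\LL^2 .
\end{split}
\end{equation}
Iteration yields (a) with
$A_{k\dd}=\dd\sum_{j=1}^k(\bb_{\LL_{-j\dd}}+\dd L^2)$, and
$A_{k\dd}/(k\dd)\to\bar\bb+\dd L^2<0$ by \eqref{erg}. Condition (b)
holds because
$\|Y_{s,s+\dd}(0)\|_\LL^2=\dd^2|b(0,\LL_s)|^2+\dd\|\si(0,\LL_s)\|^2\le
L_0^2$. Apply Lemma \ref{back}.
\end{proof}

The bound \eqref{step} cannot be improved in general.

\begin{exa}
Take $N=n=m=1$, $b(x)=-Lx$ with $L>2$, $\si=1$ and $\bb_1=-2L$. Then
\eqref{step} reads $\dd<2/L$. If $\dd\ge2/L$, then from any starting
point $Y_{k\dd}$ is Gaussian with variance at least $k\dd$, so there is
no invariant measure.
\end{exa}

\subsection{Convergence Rate}
For $\theta\in(0,1]$, let $W_\theta(\nu,\nu')$ be the infimum of
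$\E(|U-U'|+{\bf1}_{\{I\ne I'\}})^\theta$ over all pairs $(U,I)$ with law
$\nu$ and $(U',I')$ with law $\nu'$. Since $\pi$ may have heavy tails
\cite{DY}, the exponent has to be restricted. We use the following
condition, for $p\in(0,2]$.
\begin{enumerate}
\item[({\bf V}$_p$)] There are $\eta>0$ and $\xi=(\xi_i)_{i\in\St}$,
with $0<\inf\xi\le\sup\xi<\infty$, such that
$(Q\xi)_i+\frac p2\bb_i\xi_i\le-\eta\xi_i$ for all $i\in\St$.
\end{enumerate}
For $N<\infty$ this is only a quantitative form of \eqref{avg}, as the
next lemma shows. The choice of $\xi$ in its second part is a standard
device in stability theory; see \cite{KZY}.

\begin{lem}\label{vec}
Condition {\rm({\bf V}$_p$)} implies $\bar\bb\le-2\eta/p$. Conversely,
if $N<\infty$ and $\bar\bb<0$, then {\rm({\bf V}$_p$)} holds for all
small $p>0$.
\end{lem}

\begin{proof}
From $\log u\le u-1$ we get
$(Q\log\xi)_i\le(Q\xi)_i/\xi_i\le-\eta-\frac p2\bb_i$. Sum against $\mu$
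and use $\mu Q=0$ to obtain the first claim.

If $N<\infty$, then $Q$ has rank $N-1$, so its range consists of all
vectors with $\mu$-mean zero. Solve $(Qg)_i=\bar\bb-\bb_i$ and put
$\xi_i=1+\frac p2g_i$. For small $p$ we have $\xi_i>0$ and
$(Q\xi)_i+\frac p2\bb_i\xi_i=\frac p2(\bar\bb+\frac p2\bb_ig_i)<0$ for
every $i$.
\end{proof}

Write $\E_i:=\E[\,\cdot\mid\LL_0=i]$, $X_t^x:=X_{0,t}(x)$ and
$Y_t^x:=Y_{0,t}(x)$. We need the usual finite-time error bound (cf.\
\cite{YM}), and prove it to display the dependence on $x$.

\begin{lem}\label{fin}
For each $T>0$ there is $c_T$, independent of $\dd$, $x$ and $i$, such
that $\E_i|X^x_{k\dd}-Y^x_{k\dd}|^2\le c_T\dd(1+|x|^2)$ whenever
$0\le k\dd\le T$.
\end{lem}

\begin{proof}
Drop the superscript and put $\us:=\lfloor s/\dd\rfloor\dd$. For
$s\le T$, linear growth gives $\E_i|X_s|^2\le c_T(1+|x|^2)$, and then
$\E_i|X_s-X_{\us}|^2\le c_T\dd(1+|x|^2)$. For $g=b$ or $g=\si$, the norm
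of $g(X_s,\LL_s)-g(Y_{\us},\LL_{\us})$ is at most
\[
L|X_s-X_{\us}|+2(L_0+L|X_{\us}|){\bf1}_{\{\LL_s\ne\LL_{\us}\}}
+L|X_{\us}-Y_{\us}|,
\]
and $\PP(\LL_s\ne\LL_{\us}\mid\F_{\us})\le q_0\dd$. By the
Cauchy--Schwarz inequality and It\^o's isometry,
$\varepsilon_k:=\E_i|X_{k\dd}-Y_{k\dd}|^2$ therefore satisfies
\[
\varepsilon_k\le c_T\dd(1+|x|^2)+c_T\dd\sum_{j<k}\varepsilon_j .
\]
The discrete Gronwall inequality finishes the proof.
\end{proof}

Given ({\bf V}$_p$), set
\[
r:=\frac{\sup\xi}{\inf\xi},\qquad
\kappa:=pL^2+\frac{\|Q^2\xi\|_\infty}{\inf\xi}.
\]

\begin{thm}\label{rate}
Assume {\rm({\bf H})}, \eqref{L} and {\rm({\bf V}$_p$)}, and let
$0<\theta\le1\wedge p$. For every $\dd\le\eta/\kappa$, the invariant
measures $\pi$ and $\pi^\dd$ exist and are unique, and
\[
W_\theta(\pi,\pi^\dd)\le c\,\dd^{\theta/2}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{vec}, $\dd L^2\le\eta/p<-\bar\bb$. So Theorems \ref{exact}
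and \ref{main} apply.

\smallskip\noindent({\bf i}) Contraction over a fixed time.
Put $w_i:=\exp\{\frac p2(\dd\bb_i+\dd^2L^2)\}$. The matrices $\e^{sQ}$
are stochastic, so Taylor's formula gives
$(\e^{\dd Q}\xi)_i\le\xi_i+\dd(Q\xi)_i+\frac12\dd^2\|Q^2\xi\|_\infty$.
By ({\bf V}$_p$) and $1+u\le\e^u$,
\[
w_i(\e^{\dd Q}\xi)_i\le\e^{-\dd\eta+\dd^2\kappa/2}\,\xi_i
\le\e^{-\dd\eta/2}\,\xi_i .
\]
For $t=k\dd$, the Markov property turns this into
$\E_i[\xi_{\LL_t}\prod_{j=0}^{k-1}w_{\LL_{j\dd}}]\le\e^{-\eta t/2}\xi_i$.
By the conditional Jensen inequality and \eqref{one},
\[
\E_i|Y_t^x-Y_t^y|^p\le|x-y|^p\,\E_i\prod_{j=0}^{k-1}w_{\LL_{j\dd}}
\le r\e^{-\eta t/2}|x-y|^p .
\]
The final bound also holds for $X$: use the stepsize $t/l$, let
$l\to\infty$, and apply Lemma \ref{fin}. Fix $T_0>0$ with
$(r\e^{-\eta T_0/2})^{\theta/p}\le\frac12$, and take
$T\in\dd\mathbb Z\cap[T_0,T_0+1]$. By Jensen's inequality,
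\begin{equation}\label{half}
\E_i|X_T^x-X_T^y|^\theta\le\tfrac12|x-y|^\theta,\qquad
\E_i|Y_T^x-Y_T^y|^\theta\le\tfrac12|x-y|^\theta .
\end{equation}

\noindent({\bf ii}) Summing the errors.
Compare $X_T^x$ with $X_T^0$, and $Y_T^y$ with $Y_T^x$. Since
$|\cdot|^\theta$ is subadditive, \eqref{half} and Lemma \ref{fin} on
$[0,T_0+1]$ give
\[
\E_i|X_T^x|^\theta\le\tfrac12|x|^\theta+c,\qquad
\E_i|X_T^x-Y_T^y|^\theta\le\tfrac12|x-y|^\theta
+c\,\dd^{\theta/2}(1+|x|^\theta).
\]
Let $v_k:=\E|X^0_{kT}|^\theta$ and $u_k:=\E|X^0_{kT}-Y^0_{kT}|^\theta$.
Conditioning on $\F_{kT}$, we obtain
\[
v_{k+1}\le\tfrac12v_k+c,\qquad
u_{k+1}\le\tfrac12u_k+c\,\dd^{\theta/2}(1+v_k),\qquad u_0=v_0=0 .
\]
Hence $v_k\le c$ and $u_k\le c\,\dd^{\theta/2}$ for all $k$. By
stationarity, $u_k=\E|X_{-kT,0}(0)-Y_{-kT,0}(0)|^\theta$. Let $Z$ and
$Z^\dd$ be the limits given by Lemma \ref{back} for $X$ and $Y$. Then
$(Z,\LL_0)$ and $(Z^\dd,\LL_0)$ have laws $\pi$ and $\pi^\dd$, and
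Fatou's lemma yields
\[
W_\theta(\pi,\pi^\dd)\le\E|Z-Z^\dd|^\theta\le\liminf_{k\to\infty}u_k
\le c\,\dd^{\theta/2}.\qedhere
\]
\end{proof}

\begin{rem}
The proof of \cite[Theorem 3.2]{BSY} applies the finite-time bound on an
interval whose length depends on $\dd$, and does not track the effect on
the constant. Step (ii) uses that bound only on $[0,T_0+1]$, which is
why $c$ is independent of $\dd$.
\end{rem}

\subsection{Additive and Multiplicative Noise Cases}\label{compare}
It remains to compare constants with \cite{BSY}. Let $N<\infty$, and let
$-\eta_p$ be the largest real part of an eigenvalue of
$Q+\frac p2\diag(\bb)$. This matrix is irreducible and nonnegative off
the diagonal. By the Perron--Frobenius theorem, $-\eta_p$ is therefore
an eigenvalue with strictly positive left and right eigenvectors.

If $\eta_p>0$, the right eigenvector $\xi$ satisfies ({\bf V}$_p$) with
$\eta=\eta_p$; we let $r$ refer to this $\xi$. Conversely, pairing
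({\bf V}$_p$) with the left eigenvector gives $\eta_p\ge\eta$. So, by
Lemma \ref{vec}, condition \eqref{avg} implies $\eta_p>0$ for all small
$p$.

\begin{cor}\label{cor}
Let $N<\infty$ and assume {\rm({\bf H})} and \eqref{L}. Let $p\in(0,2]$
satisfy $\eta_p>0$. Then the conclusions of Theorem \ref{rate} hold
whenever
\begin{equation}\label{step2}
\dd\le\frac{\eta_p}{p(L^2+2q_0\bb_0r)}.
\end{equation}
\end{cor}

\begin{proof}
Lemma \ref{vec} gives $\eta_p\le p\bb_0/2$, and
$(Q\xi)_i=-(\eta_p+\frac p2\bb_i)\xi_i$. Thus
$\|Q^2\xi\|_\infty\le2q_0\|Q\xi\|_\infty\le2pq_0\bb_0\sup\xi$, and so
$\kappa\le p(L^2+2q_0\bb_0r)$.
\end{proof}

For additive noise, \cite[Theorems 3.1 and 3.2]{BSY} take $p<1$ with
$\eta_p>0$ and require, among other things, $\dd^{p/2}<\eta_p/\alpha$,
where
\[
\alpha=p\{\bb_0+4L^2(3+4\bb_0)+4^{(2+p)/2}\bb_0(4^{p/2}L^p+q_0r)\}
\ge p(L^2+2q_0\bb_0r).
\]
For multiplicative noise, \cite[Theorems 3.3 and 3.5]{BSY} take $p=2$
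and $\theta=1$, and require $\dd^{1/2}<\eta_2/\alpha'$,
where\footnote{The factor $(\min_i\xi_i)^{-1}$ in $r$ is printed at this
point of \cite{BSY} as $\min_i(\xi_i)^{-1}$. We read it as in
Sections 3.1 and 4 of that paper.}
\[
\alpha'=\{(1+12q_0)\bb_0+8L^2(5+6\bb_0)\}r\ge2(L^2+2q_0\bb_0r).
\]
As $\dd<1$, each requirement implies \eqref{step2}. Corollary \ref{cor}
thus contains all four theorems.

In \cite{BSY} the inequality $\eta_2>0$ is inferred from \eqref{avg} and
\begin{equation}\label{extra}
\bb_i<-q_{ii}\quad\text{whenever }\bb_i>0 .
\end{equation}
Theorem \ref{main} needs neither \eqref{extra} nor $\eta_2>0$. For the
$W_1$ estimate, however, \eqref{extra} cannot replace $\eta_2>0$. The
following example shows this and is not used elsewhere.

\begin{exa}\label{counter}
Let $N=2$, $q_{12}=q_{21}=1$, $n=1$, $\si=0$ and $b(x,i)=a_ix+1$, where
$a=(\frac25,-\frac12)$. Then ({\bf H}), \eqref{avg}, \eqref{L} and
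\eqref{extra} hold with $\bb=(\frac56,-\frac9{10})$. But
$\det(Q+\diag(\bb))<0$, so $\eta_2<0$. We claim that
$W_1(\pi,\pi^\dd)=\infty$ for all small $\dd$. The limits in Lemma
\ref{back} are
\[
Z=\int_0^\infty\e^{\int_{-t}^0a_{\LL_s}\rd s}\,\rd t,\qquad
Z^\dd=\dd\sum_{k\ge0}\prod_{j=1}^k(1+\dd a_{\LL_{-j\dd}}).
\]
We have $\det(Q+\theta\diag(a))=\theta(1-2\theta)/10$. So the top
eigenvalue of $Q+\theta\diag(a)$ is zero for $\theta=\frac12$ and
positive for $\theta>\frac12$. Since
$Z\ge\exp(-\frac12+\int_{-t}^0a_{\LL_s}\rd s)$ for every $t\ge0$, the
Feynman--Kac formula gives $\E Z^\theta=\infty$ for all $\theta>\frac12$.

Put $D:=\frac12\diag(a)$ and
$M_\theta:=\diag((1+\dd a_i)^\theta)\,\e^{\dd Q}$. Entrywise,
$M_{1/2}\le\e^{-c\dd^2}\e^{\dd D}\e^{\dd Q}$. Moreover
$\e^{\dd D}\e^{\dd Q}$ is similar to the symmetric matrix
\[
\e^{\dd D/2}\e^{\dd Q}\e^{\dd D/2}=\e^{\dd(Q+D)}+O(\dd^3),
\]
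whose spectral radius is $1+O(\dd^3)$. For small $\dd$, the spectral
radius of $M_\theta$ is therefore less than $1$ at $\theta=\frac12$, and
by continuity at some $\theta\in(\frac12,1)$. For that $\theta$,
$\E(Z^\dd)^\theta\le\dd^\theta\sum_k\mu M_\theta^k{\bf1}<\infty$. If
$W_1(\pi,\pi^\dd)$ were finite, $\E Z^\theta$ would be finite too, a
contradiction.
\end{exa}

\section{Numerical Invariant Measure: Reversible Case}\label{s4}
Let $N<\infty$ and $\mu_iq_{ij}=\mu_jq_{ji}$ for all $i,j$. The
principal eigenvalue is
\[
\lambda_0:=\inf\Big\{\frac12\sum_{i,j}\mu_iq_{ij}(f_j-f_i)^2
-\sum_i\mu_i\bb_if_i^2\ :\ \sum_i\mu_if_i^2=1\Big\}.
\]

\begin{thm}\label{rev}
Assume {\rm({\bf H})}, \eqref{L} and $\lambda_0>0$. Then the EM scheme
has a unique invariant measure whenever $\dd L^2<\lambda_0$.
\end{thm}

\begin{proof}
The choice $f\equiv1$ gives $\lambda_0\le-\bar\bb$. Apply Theorem
\ref{main}.
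\end{proof}

This contains \cite[Theorem 4.1]{BSY}, whose stepsize condition implies
$40L^2\dd^{1/2}<\lambda_0$.

\section{Numerical Invariant Measure: Countable State Space}\label{s5}
Theorems \ref{main} and \ref{rate} already allow $N=\infty$. We check
that they contain \cite[Theorem 5.1]{BSY}, which is phrased through a
finite partition of $\St$ into nonempty sets $F_1,\dots,F_M$. Define
$\bb_k^F:=\sup_{i\in F_k}\bb_i$ and
\[
q^F_{kl}:=\sup_{i\in F_k}\sum_{j\in F_l}q_{ij}\quad(l<k),\qquad
q^F_{kl}:=\inf_{i\in F_k}\sum_{j\in F_l}q_{ij}\quad(l>k),
\]
with $q^F_{kk}:=-\sum_{l\ne k}q^F_{kl}$. Let $H$ be the $M\times M$
matrix with ones on and above the diagonal and zeros below it. A
nonsingular $M$-matrix is a matrix $sI-B$, where $B$ has nonnegative
entries and spectral radius less than $s$.

\begin{thm}\label{count}
Let $N=\infty$ and $q_0<\infty$, and let $\LL$ be irreducible with a
stationary distribution. Assume \eqref{H1}, \eqref{H2}, \eqref{L} and
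$K:=\sup_i\bb_i<\infty$. If $-(Q^F+\diag(\bb^F))H$ is a nonsingular
$M$-matrix, then for all small $\dd$ the EM scheme has a unique
invariant measure $\pi^\dd$, and $W_1(\pi,\pi^\dd)\le c\,\dd^{1/2}$.
\end{thm}

\begin{proof}
By \eqref{H2} and \eqref{L} we have $\bb_i\ge-2L$, so $\bb_0<\infty$.
Using \eqref{H1} at $x=0$ and at a unit vector in the direction of
$b(0,i)$, we get $\|\si(0,i)\|^2\le c_0$ and $2|b(0,i)|\le c_0+K+2L$. So
$L_0<\infty$. By Theorem \ref{rate}, it now suffices to verify
({\bf V}$_2$). We use the same construction as \cite{BSY}, where it is
attributed to Shao.

Write the given matrix as $sI-B$. The vector
$v:=(sI-B)^{-1}{\bf1}=\sum_{j\ge0}s^{-j-1}B^j{\bf1}$ is strictly
positive. Thus $\zeta:=Hv$ satisfies $\zeta_1>\dots>\zeta_M>0$ and
$(Q^F+\diag(\bb^F))\zeta=-{\bf1}$. Put $\xi_i:=\zeta_k$ for $i\in F_k$.
The difference $\zeta_l-\zeta_k$ is positive for $l<k$ and negative for
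$l>k$. Hence, for $i\in F_k$,
\begin{align*}
(Q\xi)_i+\bb_i\xi_i
&=\sum_{l\ne k}\sum_{j\in F_l}q_{ij}(\zeta_l-\zeta_k)+\bb_i\zeta_k\\
&\le(Q^F\zeta)_k+\bb_k^F\zeta_k=-1\le-\xi_i/\zeta_1 .\qedhere
\end{align*}
\end{proof}

\begin{rem}
In \cite[Theorem 5.1]{BSY} the chain is assumed to be exponentially
ergodic, and no rate is stated. The proof above uses only the existence
of $\mu$.
\end{rem}

\end{document}
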